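\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\LH{\mathfrak{L}}
\def\CW{\mathfrak{C}}
\def\Sym{\mathfrak{S}}
\def\rN{\mathrm{N}}
\def\rS{\mathrm{S}}
\def\rE{\mathrm{E}}
\def\dE{\mathrm{dE}}
\def\NE{\mathrm{NE}}
\def\SdE{\mathrm{SdE}}
\def\NdE{\mathrm{NdE}}
\def\FZ{\mathrm{FZ}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Neb}{Neb}
\DeclareMathOperator{\Nea}{Nea}
\DeclareMathOperator{\Sdeb}{Sdeb}
\DeclareMathOperator{\Sdea}{Sdea}
\DeclareMathOperator{\Nde}{Nde}
\DeclareMathOperator{\Asc}{Asc}
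\DeclareMathOperator{\Het}{Ht}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\neb}{neb}
\DeclareMathOperator{\nea}{nea}
\DeclareMathOperator{\sdeb}{sdeb}
\DeclareMathOperator{\sdea}{sdea}
\DeclareMathOperator{\nde}{nde}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The Chen--Fu involution as a word reversal]{The Chen--Fu involution on restricted Laguerre histories as a word reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Fu proved that four conditions on step types, heights and weights determine a unique involution on restricted Laguerre histories. Their proof runs through a table of fourteen cases. We encode a history of length $n$ by the index of its critical step and a word of $3n$ integers. The set of all such codes is visibly closed under reversal, and the four conditions say exactly that the code is reversed. Existence, uniqueness and the involution property follow together. The same encoding gives short proofs of the effect of the involution on statistics, and of its description on permutations through the Foata--Zeilberger bijection.
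\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the theory of Flajolet \cite{Fla} and Viennot \cite{Vie}, the moments of a family of orthogonal polynomials count weighted Motzkin paths. For the Laguerre polynomials with moments $n!$, these paths are the \emph{restricted Laguerre histories}. The bijections of Fran\c con--Viennot \cite{FV} and Foata--Zeilberger \cite{FZ} identify them with permutations, so a symmetry of histories gives equidistribution results for permutation statistics.

Chen and Fu \cite[Theorem~3.2]{CF} found such a symmetry, an involution $\xi$ on the set $\LH_n$ of shifted and restricted Laguerre histories of length $n$. Their result is Theorem~\ref{thm:main} below. One of its consequences concerns the series
\begin{multline*}
A(t_1,t_2,t_3,t_4,r,s,x,y,u;z)\\
:=\sum_{n\ge1}\sum_{W\in\LH_n}t_1^{\sdeb W}t_2^{\sdea W}t_3^{\neb W}t_4^{\nea W}r^{\nde W}s^{\asc W}x^{\cs W}y^{\het W}u^{\wt W}z^n,
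\end{multline*}
whose statistics are recalled in Section~\ref{sec:involution}.

\begin{corollary}[{\cite[Corollary~1.1]{CF}}]\label{coro:gf}
We have
\[
A(t_1,t_2,t_3,t_4,r,s,x,y,u;z)=\frac{x}{rs}\,A\Bigl(t_4,\frac{t_3}{yu},yut_2,t_1,\frac1r,\frac1s,\frac1x,y,u;rsxz\Bigr).
\]
\end{corollary}

The proof of the theorem in \cite{CF} builds $\xi(W)$ one step at a time. A table of fourteen cases shows that the outcome is a history, and five more cases show that $\xi^2$ is the identity. The appendix of \cite{CF} can be read as a second proof of existence. It carries an involution $\theta$ on permutations through the Foata--Zeilberger bijection, and then checks four cases for the heights and five for the weights. Chen, Fu and Zeng \cite{CFZ} later used a conjugate of $\theta$ to prove a symmetry of vincular patterns without histories. When they need $\xi$ itself, for Baxter permutations, they quote the theorem and its table. We know of no other proof.

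Our aim is a short proof that uses only the definitions. We attach three integers $p_i,d_i,q_i$ to the $i$-th step of a history and show that $\xi$ reads the word
\[
p_1d_1q_1\;p_2d_2q_2\;\cdots\;p_nd_nq_n
\]
backwards. No table and no bijection with permutations is needed, and neither uniqueness nor $\xi^2=\mathrm{id}$ requires a separate argument.

The letters of this word have appeared before. The number $q_i$ is implicit in the classical subdivision of a history into a weighted Dyck path; see de M\'edicis--Viennot \cite{dMV}, Nunge \cite[Sect.~2.2]{Nun}, and Remark~\ref{rem:dyck}. The numbers $p_i-d_i$, $q_i-d_i$ and $d_i$ occur in \cite[Sect.~4.1]{CF} as counts of vincular patterns, and their behavior under $\xi$ is deduced there from the theorem. What we add is Lemma~\ref{lem:code}, a symmetric description of all the words that arise, which lets the deduction run the other way. We also mention that Corteel and Nunge \cite{CN} use an involution on large Laguerre histories to explain another reversal symmetry, the particle--hole symmetry of an exclusion process.

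Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:involution} contains the proof of Theorem~\ref{thm:main}, followed by its corollaries. In Section~\ref{sec:app}, on which that proof does not depend, we recover the relation between $\xi$ and $\theta$.

\section{Background and Preliminaries}\label{sec:prelim}

We keep the notation of \cite{CF}. Let $n\ge1$ and $[n]:=\{1,\ldots,n\}$. For a statement $P$, put $\chi(P)=1$ if $P$ holds and $\chi(P)=0$ if not.

Consider steps of four types. A step $\rN$ rises by one, a step $\rS$ falls by one, and the steps $\rE$ and $\dE$ are level. A \emph{$2$-Motzkin path} of length $n$ is a word $w=w_1\cdots w_n$ in these steps whose heights
\[
h_i:=\#\{k<i: w_k=\rN\}-\#\{k<i: w_k=\rS\}\qquad(1\le i\le n+1)
\]
are nonnegative, with $h_{n+1}=0$. We write $w_i=\NE$ for $w_i\in\{\rN,\rE\}$, and likewise $w_i=\SdE$ for $w_i\in\{\rS,\dE\}$ and $w_i=\NdE$ for $w_i\in\{\rN,\dE\}$.

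\begin{Def}\label{def:LH}
A \emph{shifted and restricted Laguerre history}, or \emph{sr-Laguerre history}, $W=(w,h,c)$ consists of a $2$-Motzkin path $w=w_1\cdots w_n$, its heights $h=h_1\cdots h_n$, and integer weights $c=c_1\cdots c_n$ subject to
\begin{equation}\label{eq:bounds}
\chi(w_i=\SdE)\le c_i\le h_i\qquad(i\in[n]).
\end{equation}
These histories form the set $\LH_n$.
\end{Def}

Since $h_1=0$, every history has $c_1=0$, so the next definition makes sense.

\begin{Def}
The \emph{critical step} of $W\in\LH_n$ is the step with index $\cs(W):=\max\{i:c_i=0\}$. For $m\in[n]$, let $\LH_{n,m}:=\{W\in\LH_n:\cs(W)=m\}$.
\end{Def}

By \eqref{eq:bounds}, a critical step always has type $\NE$.

\section{The involution on sr-Laguerre histories}\label{sec:involution}

\begin{theorem}[{Chen--Fu \cite[Theorem~3.2]{CF}}]\label{thm:main}
Let $W=(w,h,c)\in\LH_{n,m}$ and put $m':=n+1-m$. Exactly one history $V=(v,g,b)\in\LH_n$ satisfies the following conditions, in which $j$ ranges over $[n]$ and $i:=n+1-j$.
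\begin{enumerate}
\item $\cs(V)=m'$.
\item If $j\ne m'$, then $v_j=\NE$ precisely when $w_i=\SdE$.
\item $g_j=\begin{cases}
h_i+1,&\text{if $j>m'$ and $v_j=\SdE$,}\\
h_i-1,&\text{if $j<m'$ and $v_j=\NE$,}\\
h_i,&\text{otherwise.}
\end{cases}$
\item $b_j=g_j-h_i+c_i$.
\end{enumerate}
The resulting map $\xi:W\mapsto V$ is an involution on $\LH_n$.
\end{theorem}

The proof rests on one change of variables.

\begin{Def}
The \emph{code} of $W=(w,h,c)\in\LH_{n,m}$ is the word $\gamma(W):=p_1d_1q_1\cdots p_nd_nq_n$, where
\[
p_i:=h_i-\chi(i>m),\qquad d_i:=h_i-c_i,\qquad q_i:=h_i-\chi(w_i=\SdE).
\]
\end{Def}

There are two reasons why a step may be forbidden the weight $0$: it comes after the critical step, or it has type $\SdE$. The letter $p_i$ accounts for the first reason and $q_i$ for the second. The lemma below shows that they play symmetric roles.

\begin{lemma}\label{lem:code}
For each $m\in[n]$, the map $\gamma$ is a bijection from $\LH_{n,m}$ onto the set $\CW_{n,m}$ of integer words $p_1d_1q_1\cdots p_nd_nq_n$ such that
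\begin{itemize}
\item[(a)] $p_1=q_n=0$ and $p_m=d_m=q_m$;
\item[(b)] $0\le d_i\le\min(p_i,q_i)$ for $1\le i\le n$;
\item[(c)] $p_i,\,p_{i+1}\in\{q_i,q_i+1\}$ for $1\le i<m$;
\item[(d)] $q_i,\,q_{i-1}\in\{p_i,p_i+1\}$ for $m<i\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
The types $w_i=\rE,\rN,\rS,\dE$ correspond one-to-one to the four values
\begin{equation}\label{eq:types}
(h_i-q_i,\;h_{i+1}-q_i)=(0,0),\ (0,1),\ (1,0),\ (1,1).
\end{equation}
The bounds \eqref{eq:bounds} read $0\le d_i\le q_i$. The equality $\cs(W)=m$ says that $c_m=0$ and $c_i\ge\chi(i>m)$ for all $i$, that is, $d_m=p_m$ and $d_i\le p_i$. Hence $\LH_{n,m}$ is in bijection with the integer words that satisfy (b), $d_m=p_m$, $p_1=0$ and
\begin{equation}\label{eq:path}
h_i-q_i,\ h_{i+1}-q_i\in\{0,1\}\qquad(i\in[n]),
\end{equation}
where $h_i$ stands for $p_i+\chi(i>m)$ when $i\in[n]$, and $h_{n+1}=0$. The heights are automatically nonnegative, since $h_i\ge p_i\ge0$ by (b).

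It remains to rewrite the $2n$ conditions \eqref{eq:path}. Those on $h_i-q_i$ and $h_{i+1}-q_i$ for $i<m$ are (c). Those on $h_i-q_i$ and $h_i-q_{i-1}$ for $m<i\le n$ are (d). The two left over are $p_m-q_m\in\{0,1\}$ and $-q_n\in\{0,1\}$. As $p_m=d_m\le q_m$ and $q_n\ge0$ by (b), they amount to $p_m=q_m$ and $q_n=0$, which is the rest of (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing a word puts the triple $q_id_ip_i$ in position $j=n+1-i$. With $m'$ in place of $m$, this preserves (a) and (b) and interchanges (c) and (d). So reversal maps $\CW_{n,m}$ to $\CW_{n,m'}$. By Lemma~\ref{lem:code}, exactly one history $\xi(W)\in\LH_{n,m'}$ has the reverse of $\gamma(W)$ as its code, and $\xi$ is an involution because reversal is one.

Now let $V=(v,g,b)$ be any history satisfying (1), with code $p'_1d'_1q'_1\cdots p'_nd'_nq'_n$. The critical steps $w_m$ and $v_{m'}$ have type $\NE$, and $j<m'$ is equivalent to $i>m$. Conditions (2), (3) and (4) therefore say, respectively, that for all $j\in[n]$,
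\begin{align*}
\chi(v_j=\SdE)+\chi(w_i=\SdE)&=\chi(j>m')+\chi(i>m),\\
g_j-\chi(v_j=\SdE)&=h_i-\chi(i>m),\\
g_j-b_j&=h_i-c_i.
\end{align*}
In terms of the codes, these three equations are
\[
p'_j-q'_j=q_i-p_i,\qquad q'_j=p_i,\qquad d'_j=d_i.
\]
Together they state that $(p'_j,d'_j,q'_j)=(q_i,d_i,p_i)$. Thus (1)--(4) hold if and only if $V=\xi(W)$.
\end{proof}

\begin{example}
The history in \cite[Fig.~1]{CF} has $m=3$ and
\[
w=\rN\,\rN\,\rN\,\dE\,\rE\,\rS\,\dE\,\rS\,\rS,\qquad h=012333221,\qquad c=000213221.
\]
With the triple of the critical step underlined, we find
\begin{align*}
\gamma(W)&=000\ \ 111\ \ \underline{222}\ \ 212\ \ 223\ \ 202\ \ 101\ \ 101\ \ 000,\\
\gamma(\xi(W))&=000\ \ 101\ \ 101\ \ 202\ \ 322\ \ 212\ \ \underline{222}\ \ 111\ \ 000.
\end{align*}
Decoding the second word with $m'=7$ gives
\[
v=\rN\,\rE\,\rN\,\rN\,\rS\,\rE\,\rE\,\rS\,\rS,\qquad g=011232221,\qquad b=011211011.
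\]
\end{example}

\begin{remark}\label{rem:dyck}
The reversal can also be drawn. The classical substitution of $UU$, $UD$, $DU$, $DD$ for $\rN$, $\rE$, $\dE$, $\rS$ turns $w$ into a Dyck path with heights $2h_1,2q_1+1,\ldots,2h_n,2q_n+1,0$. Delete the $U$ that opens the critical step, and delete the final $D$. What remains is the Dyck path with heights
\[
2p_1,\,2q_1+1,\ \ldots,\ 2p_{m-1},\,2q_{m-1}+1,\quad 2d_m,\quad 2p_{m+1}+1,\,2q_{m+1},\ \ldots,\ 2p_n+1,\,2q_n,
\]
and $\xi$ replaces this path by its mirror image.
\end{remark}

The table in \cite{CF} is used a second time there, to follow statistics through $\xi$. The code replaces it for that purpose too.

\begin{Def}
Let $W\in\LH_{n,m}$. The indices $i<m$ with $w_i=\NE$ form the set $\Neb(W)$, and those with $w_i=\SdE$ form $\Sdeb(W)$. The indices $i>m$ split into $\Nea(W)$ and $\Sdea(W)$ in the same way. Each $i\in[n]$ has multiplicity $h_i$ in the multiset $\Het(W)$ and multiplicity $c_i$ in the multiset $\Wt(W)$. Finally,
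\begin{align*}
\Nde(W)&:=\{i\in[n-1]:w_i=\NdE\},\\
\Asc(W)&:=\{i\in[n-1]:c_{i+1}-c_i+\chi(w_i=\SdE)>0\}.
\end{align*}
\end{Def}

Lowercase names denote cardinalities. We write $\sqcup$ for the sum of multisets, and $\kappa_n$ for the map that replaces each element $a$ of a multiset by $n-a$.

\begin{corollary}[{\cite[Sect.~3]{CF}}]\label{coro:stats}
If $W\in\LH_n$ and $V=\xi(W)$, then
\begin{align}
(\Neb,\Sdeb,\Nea,\Sdea)\,W&=\kappa_{n+1}\circ(\Sdea,\Nea,\Sdeb,\Neb)\,V,\label{eq:s1}\\
\Het(W)&=\kappa_{n+1}\bigl((\Het(V)\sqcup\Neb(V))\setminus\Sdea(V)\bigr),\label{eq:s2}\\
\Wt(W)&=\kappa_{n+1}\bigl((\Wt(V)\sqcup\Neb(V))\setminus\Sdea(V)\bigr),\label{eq:s3}\\
[n-1]\setminus\Nde(W)&=\kappa_n(\Nde(V)),\label{eq:s4}\\
[n-1]\setminus\Asc(W)&=\kappa_n(\Asc(V)).\label{eq:s5}
\end{align}
\end{corollary}

\begin{proof}
Given (1), the identities \eqref{eq:s1}--\eqref{eq:s3} restate (2)--(4). Let $m=\cs(W)$ and $i\in[n-1]$. By \eqref{eq:types}, we have $i\in\Nde(W)$ if and only if the integer
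\[
e_i:=h_{i+1}-q_i=p_{i+1}-q_i+\chi(i\ge m)
\]
is positive. By definition, $i\in\Asc(W)$ if and only if $f_i:=e_i+d_i-d_{i+1}$ is positive. Since the code of $V$ is the reverse of that of $W$, the corresponding integers for $V$ at the index $n-i$ are
\[
q_i-p_{i+1}+\chi(i<m)=1-e_i\qquad\text{and}\qquad 1-e_i+d_{i+1}-d_i=1-f_i.
\]
Of two integers with sum $1$, exactly one is positive. This gives \eqref{eq:s4} and \eqref{eq:s5}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:gf}]
Let $V=\xi(W)$. By (1) and Corollary~\ref{coro:stats}, the term of $A$ indexed by $W\in\LH_n$ equals
\[
\frac{x}{rs}\,t_4^{\sdeb V}\Bigl(\frac{t_3}{yu}\Bigr)^{\sdea V}(yut_2)^{\neb V}t_1^{\nea V}\,\frac{y^{\het V}u^{\wt V}(rsxz)^n}{r^{\nde V}s^{\asc V}x^{\cs V}}.
\]
Sum over $W$ and use that $\xi$ is a bijection.
\end{proof}

\section{Application: the involution on permutations}\label{sec:app}

Let $\Sym_n$ be the set of permutations of $[n]$. We use the bijection $\Phi_{\FZ}:\Sym_n\to\LH_n$ of Foata and Zeilberger \cite{FZ} in the shifted form of \cite[Sect.~4.2]{CF}. For $\pi\in\Sym_n$, the history $\Phi_{\FZ}(\pi)=(w,h,c)$ is given as follows. Let $i\in[n]$ and $t:=\pi^{-1}(i)$. Then $w_i=\SdE$ exactly when $t<i$, and $w_i=\NdE$ exactly when $i<\pi(i)$, while
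\[
c_i=\begin{cases}
\#\{k\le t:\pi(k)\ge i\},&\text{if $t<i$,}\\
\#\{k>t:\pi(k)<i\},&\text{if $t\ge i$.}
\end{cases}
\]
Define $\theta(\pi)\in\Sym_n$ by $\theta(\pi)(k):=n+1-\pi(n-k)$ for $k<n$, and $\theta(\pi)(n):=n+1-\pi(n)$.

\begin{proposition}[{\cite[Sect.~4.4 and Appendix~A]{CF}}]
We have $\Phi_{\FZ}\circ\theta=\xi\circ\Phi_{\FZ}$.
\end{proposition}

\begin{proof}
Let $W=\Phi_{\FZ}(\pi)$ and $m=\pi(n)$. Then $c_m=0$, and for $i>m$ the weight $c_i$ counts $k=t$ or $k=n$. So $\cs(W)=m$. Summing $h_{k+1}-h_k=\chi(k<\pi(k))-\chi(\pi^{-1}(k)<k)$ over $k<i$ gives
\begin{equation}\label{eq:cut}
h_i=\#\{k:k<i\le\pi(k)\}=\#\{k:\pi(k)<i\le k\},
\end{equation}
where the second equality holds because $\pi$ sends as many elements out of $[i-1]$ as into it.

For each $k\in[n-1]$, draw an arrow on the real line from $k+\frac12$ to $\pi(k)$. By \eqref{eq:cut},
\[
q_i=\#\{k:k<i<\pi(k)\}\qquad\text{and}\qquad p_i=\#\{k<n:\pi(k)<i\le k\}
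\]
count the arrows that pass strictly over $i$ to the right and to the left, respectively. If $i\ne m$, an arrow ends at $i$, and its tail is $t+\frac12$. By \eqref{eq:cut} again,
\[
d_i=\begin{cases}
\#\{k:t<k<i<\pi(k)\},&\text{if $t<i$,}\\
\#\{k:\pi(k)<i\le k<t\},&\text{if $t\ge i$.}
\end{cases}
\]
In both cases $d_i$ counts the arrows that pass strictly over $i$ and start between $i$ and that tail.

The reflection $x\mapsto n+1-x$ takes the arrows of $\pi$ to those of $\theta(\pi)$, takes $m$ to $\theta(\pi)(n)$, and exchanges left and right. So the triple of $\Phi_{\FZ}(\theta(\pi))$ in position $n+1-i$ is $q_id_ip_i$, where for $i=m$ the middle letter is supplied by (a). This history therefore lies in $\LH_{n,n+1-m}$ and has the reversed code, so it is $\xi(W)$.
\end{proof}

\end{document}
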